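# Localization at every kick strength in the quantum kicked prime number rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum kicked prime number rotator (QKPR) has the primes as its energy levels. We prove that it is dynamically localized for every kick strength $k$ and almost every period $\tau$. We also treat each individual $\tau$, rational multiples of $2\pi$ included, apart from 24 values modulo $2\pi$. For every $k$ there is no absolutely continuous spectrum, and the state $|0\rangle$ is localized for almost every value of its energy. In this sense the delocalization transition proposed for rational $\tau/2\pi$ does not occur. Two of the 24 periods are resonant. At the other 22 the same conclusions hold for $k\le\pi/3$, and for all $k$ under a prime tuples conjecture.

---

The QKPR, introduced by Ma [1], has the Hamiltonian
$$H=H_0+V\sum_{n\ge1}\delta(t-n\tau)$$
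on $\ell^2(\mathbb Z)$. Here $H_0$ is diagonal, with levels $E_n=p_{|n|}$ for $n\ne0$, where $p_n$ is the $n$-th prime. Ma takes $E_0=0$; we allow any real $E_0$. The nonzero entries of $V$ are $V_{n,n\pm1}=k/2$. Conjugation by $(-1)^n$ changes the sign of $k$, so we take $k>0$. With $\hbar=1$ the Floquet operator is
$$F=KD,\qquad K=e^{-iV},\qquad D=e^{-i\tau H_0}.$$

The question is whether a particle started in $|0\rangle$ stays near $n=0$. On numerical and heuristic evidence, [1] answers yes for irrational $\tau/2\pi$. For rational $\tau/2\pi$ it argues that the answer changes from yes to no as $k$ grows. We prove the following.

**Theorem 1.** *Fix $k>0$ and $E_0$, for instance $E_0=0$. For almost every $\tau$, $F$ has an orthonormal basis of eigenfunctions. For every $\gamma<1$ each of them is $O(e^{-|n|^\gamma})$, and*
$$\sup_t|\langle n|F^t|m\rangle|\le C_{\tau,\gamma,m}\,e^{-|n|^\gamma}.$$
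*In particular the energy of $F^t|0\rangle$ stays bounded.*

Call $\tau$ *exceptional* if $\tau/2\pi$ is rational and its denominator $q$ has Euler function $\varphi(q)\le4$, that is, $q\in\{1,2,3,4,5,6,8,10,12\}$. There are 24 such periods modulo $2\pi$. Write $\log_r$ for the $r$-fold logarithm.

**Theorem 2.** *Assume one of the following.*

*(i) $\tau$ is not exceptional, and $k$ is arbitrary.*

*(ii) $\tau$ is exceptional, $q\ge3$ and $k\le\pi/3$.*

*(iii) $\tau$ is exceptional, $q\ge3$, $k$ is arbitrary, and conjecture (H) below holds.*

*Then $F$ has no absolutely continuous spectrum, for every $E_0$. For almost every $E_0$, the state $|0\rangle$ is a superposition of eigenfunctions that decay faster than any power. For these $E_0$,*
$$\lim_{N\to\infty}\ \sup_t\sum_{|n|>N}|\langle n|F^t|0\rangle|^2=0 .$$

Conjecture (H) is a weak uniform form of the Hardy–Littlewood conjecture, and only (iii) uses it. It says that for large $x$, if at most $\log_3x$ forms $Wm+b+h_i$ with $W,b,h_i\le\log x$ have no fixed prime divisor of their product, then at least $x^{4/5}$ integers $n\equiv b\pmod W$ in $[x,2x)$ make all $n+h_i$ prime.

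The cases $q=1,2$ must be excluded. There $F$ is a finite rank perturbation of $\pm K$, so it has absolutely continuous spectrum by the Birman–Krein theorem.

We know of no earlier rigorous localization result for the QKPR. For the rotator with quadratic levels, Fishman, Grempel and Prange [2] explained localization heuristically, and Bourgain [3] proved it for small kicks and most parameters. Shi and Wen [4] reach all couplings, for almost every frequency and phase, in the nearest neighbor version of the model of [2]. Their proof uses quadratic Weyl sums and tridiagonal determinants. Neither is available here: $K$ has infinite range, and for $k>\pi$ several waves can propagate in the same direction at one quasi-energy.

Our method has three parts. Lemma 1 shows that a certain pattern of phases transmits little. Lemma 2 finds this pattern many times among consecutive primes. Lemma 3 shows that many copies make every solution exponentially small between them. Auxiliary notation is local to each proof.

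We write $\delta_n=|n\rangle$, $P_I$ for the projection on the sites in $I$, and $a\cdot b=\sum a_nb_n$ for the bilinear product. The symbol $\mathbb E$ denotes the mean over the quasi-energy $\omega\in[0,2\pi)$, and sets of $\omega$ carry normalized measure. The power series of $K$ gives $|K(n,n')|\le C_Ae^{-A|n-n'|}$ for every $A$.

For any diagonal $D$ with entries $|d_n|\le1$, and $z=e^{i(\omega+i\eta)}$ with $\eta>0$, put
$$S_D=(1-zKD)^{-1}zK=\sum_{t\ge1}z^tK(DK)^{t-1}.$$
This matrix is symmetric, $\|S_D\|\le1/\eta$, and
$$S_D-S_{D'}=S_D(D-D')S_{D'},\qquad \partial_\eta S_D=-S_D-S_DDS_D.\tag{1}$$
The operator $(1-zKD)^{-1}$ has positive real part. Polarization, Kolmogorov's theorem and the Hardy–Littlewood maximal theorem [5] therefore give, for fixed unit vectors $a,b$,
$$\mathbb E\sup_{\eta>0}|a\cdot S_Db|^{1/2}\le C.\tag{2}$$

For unitary $D$ write $S_I=S_{DP_I}$. If $m\notin I$ and $u=S_I\delta_m$, then $u=zK(\delta_m+DP_Iu)$, so
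$$1-\|P_{I^c}u\|^2=(e^{2\eta}-1)\|u\|^2.\tag{3}$$
For finite $I$, $S_I$ is rational in $z$, and is defined at $\eta=0$ for all but finitely many $\omega$.

An interval $J=[a,b]$ is an *$\varepsilon$-barrier on a set $\Omega$* of quasi-energies if, at $\eta=0$,
$$\mathbb E\,1_\Omega|S_J(n,n')|^2\le\varepsilon\qquad\text{for all }n'<a,\ n>b.$$
If $\Omega$ is not mentioned, it is the whole circle. By (3) and Parseval's identity, keeping only the first Taylor coefficient of $P_{<a}S_J\delta_{n'}$,
$$\mathbb E\|P_{>b}S_J\delta_{n'}\|^2\le\|P_{\ge a}K\delta_{n'}\|^2\le C_Ae^{-A(a-n')}.\tag{4}$$
By symmetry there is a similar bound in $n-b$. Taking a geometric mean of the three bounds, we see that an $\varepsilon$-barrier satisfies
$$\mathbb E\,1_\Omega\theta_J\le C\varepsilon^{1/4},\qquad \theta_J=\sup_{n'<a,\ n>b}e^{3(n-b)+3(a-n')}|S_J(n,n')|.\tag{5}$$

We also need the free matrix $S_1$. Put $\nu_j=\omega+i\eta+2\pi j$ for $j\in\mathbb Z$, and define $\zeta_j,s_j$ by
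$$\nu_j=\tfrac k2(\zeta_j^{-1}+\zeta_j),\qquad|\zeta_j|<1,\qquad s_j=\tfrac k2(\zeta_j^{-1}-\zeta_j).$$
Insert $y=\nu_0-k\cos\theta$ in $(1-e^{iy})^{-1}=\frac12+i\sum_j(y+2\pi j)^{-1}$ and take Fourier coefficients. This gives
$$S_1(n,n')=i\sum_j\zeta_j^{|n-n'|}/s_j\qquad(n\ne n').\tag{6}$$

Channel $j$ is *open* if $|\omega+2\pi j|<k$, and *closed* otherwise. There are at most $M=\lfloor k/\pi\rfloor+1$ open channels, with velocities $v_j=(k^2-(\omega+2\pi j)^2)^{1/2}$. Let $\kappa$ be the distance from $\omega$ to $\{0,\pi,\pm k\}+2\pi\mathbb Z$. We have $s_j^2=\nu_j^2-k^2$, $(\zeta_j\mp1)^2=2\zeta_j(\nu_j\mp k)/k$ and $\operatorname{Im}\zeta_j<0$. Hence, for $\eta\le1$,
$$\begin{gathered}|\zeta_j|\le\min\Big(e^{-c\eta},\frac C{1+|j|}\Big),\qquad|s_j|\ge c(1+|j|)\max(\kappa,\eta),\qquad|1-\zeta_i\zeta_j|\ge c\kappa,\\ 1-|\zeta_j|\ge c\kappa\quad(j\text{ closed}),\qquad|v_i^{-1}-v_j^{-1}|\ge c\kappa\quad(i\ne j\text{ open}).\end{gathered}\tag{7}$$

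Now we define the pattern. Translate $J$ to $[0,b]$. A unimodular sequence on $J$ is an *$(R,\sigma)$-staircase* if it has $R$ steps $(L_i,\ell_i)$ such that:

- $L_1\ge0$, $L_i+\ell_i\le L_{i+1}$, $L_R+\ell_R\le b$, and $\ell_i\ge(L_i+2)^R$;
- $d_n$ is constant for $L_i<n<L_i+\ell_i$;
- $d_{L_i+\ell_i}$ differs from this constant by at least $\sigma$.

Nothing is assumed about the other entries. The use of rapidly growing free stretches goes back to Pearson [6], and Remling [7] gave a general theory for Jacobi matrices, which have one channel. To handle several channels, we damp the wave until a single channel dominates the echo from the end of a step.

**Lemma 1.** *There is $c=c(k,\sigma)>0$ such that the following holds for large $R$. If a diagonal unitary differs on $J$ by at most $1/(R|J|)$ from an $(R,\sigma)$-staircase, then $J$ is a $(\log R)^{-c}$-barrier for it.*

*Proof.* Put $3\varepsilon=(\log R)^{-c}$ and $Q=\varepsilon^{-C_0}$. The constant $C_0$ will be large, and then $c$ is taken so small that $R>e^{Q^6}$. Let $D$ be the staircase, extended by zero. Fix $-R\le m<0$, and put $u=S_D\delta_m$ and $h=u_m$. By Parseval's identity, the leak $1-\mathbb E\|P_{<0}u\|^2$ is nondecreasing in $\eta$.

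It suffices to show that the leak is at most $\varepsilon$ at $\eta=|J|^{-1/2}$. Indeed, by (1) the perturbation changes it there by at most $2/R$. Monotonicity and (3) then give the barrier bound for $-R\le n'<0$, and (4) gives it for $n'<-R$.

Suppose instead that the leak exceeds $\varepsilon$. We shall show that for each step $(L,\ell)$, with $\eta_*=\ell^{-1/2}$, some $\eta\in[1/\ell,\eta_*]$ satisfies
$$\mathbb E|h(\eta)-h(\eta_*)|^2\ge e^{-Q^6}.\tag{8}$$
The $R$ intervals $[1/\ell,\eta_*]$ are disjoint, and $h=\sum h_tz^t$ with $\sum|h_t|^2\le1$. The left sides of (8) therefore add up to at most 1. This contradicts $R>e^{Q^6}$.

Fix a step, and note that $\ell\ge2^R$. After rotating $\omega$, we may assume that its constant value is 1. Put $N=L+\ell$ and write $D=1+\Delta_-+\Delta_+$, with $\Delta_-$ supported in $n\le L$ and $\Delta_+$ in $n\ge N$. Define
$$S^\pm=S_{1+\Delta_\pm},\qquad T_\pm=\Delta_\pm+\Delta_\pm S^\pm\Delta_\pm,\qquad u^-=S^-\delta_m,\qquad h^-=u^-_m,$$
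$$e_j^-(n)=\zeta_j^{L-n}1_{n\le L},\qquad e_j^+(n)=\zeta_j^{n-N}1_{n\ge N},$$
$$t_j=e_j^-\cdot(\delta_m+\Delta_-u^-),\qquad r_{ij}=e_i^-\cdot T_-e_j^-,\qquad f_{ij}=e_i^+\cdot T_+e_j^+ .$$
By (1) and (6),
$$u^-_n=i\sum_jt_j\zeta_j^{n-L}/s_j\qquad(n>L).\tag{9}$$

Write $X\prec A$ if $\mathbb E\sup_{\eta\le1}|X/A|^{c'}\le C$, with $c',C>0$ depending only on $k$. Such bounds can be multiplied, and can be summed against exponentially decaying weights. Also $1/\kappa\prec1$.

*(a) The amplitudes are bounded.* The two-sided sequences $\zeta_j^{\pm n}$ solve $zK\psi=\psi$. For bounded $\nu_j$, the vectors $\phi_j^\pm=((zK)^{-1}-1)e_j^\pm$ therefore satisfy
$$|\phi_j^-(n)|\le Ce^{-|n-L|},\qquad|\phi_j^+(n)|\le Ce^{-|n-N|}.$$
Their $\eta$-derivatives obey the same bounds with $C/\kappa$ in place of $C$. Since $S_1\phi_j^\pm=e_j^\pm$ and $S^\pm-S_1=S_1T_\pm S_1$,
$$t_j=\phi_j^-\cdot u^-,\qquad r_{ij}=\phi_i^-\cdot(S^--S_1)\phi_j^-,\qquad f_{ij}=\phi_i^+\cdot(S^+-S_1)\phi_j^+.\tag{10}$$
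By (2), all three are $\prec1$ for open $i,j$.

*(b) The left part varies slowly with $\eta$.* Given $n,n'$, let $\Lambda=\max(2,L,|n|,|n'|)$. For $l<0$,
$$S^-(l,n)=zK(l,n)+z\big((1+\Delta_-)K\delta_l\big)\cdot S^-\delta_n,$$
and $\|(1+\Delta_-)K\delta_l\|\le Ce^{-|l|}$. With (2), this gives $\sum_{l\le\Lambda}|S^-(l,n)|\prec\Lambda^C$. So on $l>\Lambda$ the column $S^-(l,n)$ has an expansion like (9) in the sequences $\zeta_j^{l-\Lambda}/s_j$, and the supremum of its coefficients is $\prec\Lambda^C$. The same holds for $n'$.

Insert these expansions in the derivative formula (1). The sum over $l>\Lambda$ is bilinear, so it produces denominators $s_is_j(1-\zeta_i\zeta_j)$, which (7) controls. Thus $\partial_\eta S^-(n,n')\prec\Lambda^C$. For large $R$ we have $(L+R)^C\le\ell^{1/10}$. Using (10) we obtain
$$\sup_j|t_j|,\quad\|P_{\le L}u^-\|,\quad\partial_\eta h^-,\quad\max_{j\text{ open}}|\partial_\eta t_j|\ \prec\ \ell^{1/10}.\tag{11}$$

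*(c) Some open channel is occupied.* At $\eta=\eta_*$, equations (1), (7) and (9) give
$$\|u-u^-\|\le2\eta_*^{-1}\|P_{\ge N}u^-\|\le\ell^Ce^{-c'\sqrt\ell}\le1/\ell.\tag{12}$$
Since $\eta_*\ge|J|^{-1/2}$, the leak of $u^-$ at $\eta_*$ is at least $\varepsilon/2$. By (3), $(e^{2\eta_*}-1)\|u^-\|^2\ge\varepsilon/4$ on a set of measure at least $\varepsilon/4$. On the other hand, (7), (9) and (11) give
$$\eta_*^{1/2}\|u^-\|\le C\kappa^{-1}\max_{j\text{ open}}|t_j|+\ell^{-1/4}Y,\qquad Y\prec\ell^{1/10}.$$
If $C_0$ is large, Markov's inequality yields a set $\mathcal A$ of measure at least $\varepsilon/8$ on which:

- the lower bounds $c\kappa$ in (7) are at least $1/Q$;
- the bounds $X\prec A$ in (a) and (11) hold as $|X|\le QA$, for all $\eta\le1$;
- $\max_{j\text{ open}}|t_j(\eta_*)|\ge1/Q$.

*(d) The end of the step reflects each channel into itself.* We have $f_{jj}=f(\nu_j)$ for a single function $f$, analytic in $\operatorname{Im}\nu>0$. As $y\to\infty$,
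$$f(iy)=d_N-1+O(y^{-2}).$$
Hence $|f(iy)|\ge\sigma/2$ for $y\ge y_0(k,\sigma)$.

Apply subharmonicity of $\log|f|$ on the upper half disc with center $i\eta$ and radius $2(y_0+k)$, at the point $i(y_0+\eta)$. Harmonic measure has bounded density, and its density is bounded below on $[-k,k]+i\eta$. The integral of $\log^+|f|$ over the diameter is bounded, by (10) and (2). So is its integral over the arc, because $|f|\le C(\operatorname{Im}\nu)^{-2}$ there. Therefore, for each $\eta\le1$,
$$\mathbb E\sum_{j\text{ open}}\log^-|f_{jj}|\le C(k,\sigma).$$
Put $\lambda_s=sQ^3$ for $1\le s\le M^2$. Shrinking $\mathcal A$ to measure $\varepsilon/16$, we may assume that $|f_{jj}|\ge e^{-Q}$ for all open $j$ at each $\eta=\lambda_s/\ell$.

*(e) The echo.* Let $w$ be the diagonal matrix with entries $w_j=i\zeta_j^\ell/s_j$, so that $P_{\ge N}S_1P_{\le L}=\sum_jw_j\,e_j^+\otimes e_j^-$. Put
$$\xi_j=w_jt_j,\qquad\tilde\xi_j=w_j\,e_j^-\cdot(\delta_m+\Delta_-u).$$
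By (1), $\Delta_+u=\sum_j\tilde\xi_jT_+e_j^+$ and $u-u^-=S^-\Delta_+u$. With $f$ now denoting the matrix $(f_{ij})$, it follows that
$$\tilde\xi=\xi+wrwf\tilde\xi,\qquad h-h^-=\xi\cdot f\tilde\xi.\tag{13}$$

Take $\omega\in\mathcal A$ and $\eta=\lambda_s/\ell$. All of $t_j,r_{ij},f_{ij},\tilde\xi_j/w_j$ are $O(\ell^2)$, while $\sum_{j\text{ closed}}|w_j|\le CQe^{-c'\ell/Q}$. We may thus drop the closed channels from (13), with error $O(1/\ell)$.

For open $j$ we have $\partial_\eta\log|\zeta_j|=-1/v_j+O(\eta Q^C)$. Together with (11), this shows that up to an error $O(\ell^{-1/4})$, $|\xi_j|$ is within a factor 2 of
$$a_j(s)=|t_j(\eta_*)|\,e^{-\lambda_s/v_j}/v_j .$$
When $s$ changes, $\log(a_i/a_j)$ changes by at least $Q^2$. So each pair of channels has $|\log(a_i/a_j)|<Q^2/2$ for at most one $s$. There are fewer than $M^2$ pairs. Hence for some $s$, one $a_j$ exceeds all the others by the factor $e^{Q^2/2}$. By (c), this $a_j$ is at least $e^{-CQ^4}$.

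Also $\|wrwf\|\le CQ^4e^{-2Q^3/k}\le e^{-Q^2}$. Now (13) gives
$$|h-h^-|\ge|\xi_j|^2\big(e^{-Q}-CQe^{-Q^2/2}\big)-O(\ell^{-1/4})\ge2e^{-Q^5}.$$
By (11) and (12), $|h(\lambda_s/\ell)-h(\eta_*)|\ge e^{-Q^5}$. A single $s$ serves for a set of $\omega$ of measure $\varepsilon/(16M^2)$. This proves (8). ∎

Shiu [8] found arbitrarily long strings of consecutive primes in one residue class. A staircase needs many nearby strings of rapidly growing lengths. We use the Maynard–Tao sieve [9], with the pair bound and second moment argument of Banks, Freiberg and Maynard [10]. Growing bins were used by Tao and Ziegler [11], and the device that makes the primes consecutive is from [12]. Lau [13] obtains other residue patterns by related means. We need uniformity in the number of steps, so we give the calculation.

**Lemma 2.** *Fix primes $u_1,\dots,u_5>5$ and $\sigma,\delta>0$. Suppose that the five numbers $e^{-i\tau u_a}$ are $\sigma$-separated. For large $x$, uniformly in such $\tau$, the QKPR has at least $x^{1-\delta}$ disjoint $(1/\log_9x)$-barriers in $n>0$. The levels of each lie in a subinterval of $[x,3x]$ of length $\log x$.*

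*Proof.* We may assume $\delta\le10^{-3}$ and prove the count $x^{1-8\delta}$. Put
$$R=\lfloor\log_7x\rfloor,\qquad\mu_i=\exp((3R)^i)\quad(1\le i\le300R),\qquad Z=\lceil\exp(\mu_{300R}^3)\rceil,$$
$$w=e^{Z^2},\qquad W=\prod_{p\le w}p,\qquad\mathcal L=\frac{\varphi(W)}W\log x .$$
Then $Z=(\log_3x)^{o(1)}$, $w=(\log_2x)^{o(1)}$ and $W=(\log x)^{o(1)}$.

We use the Bombieri–Vinogradov theorem in the following form [14, proof of Theorem 3.2]. There is $p_*$, equal to 1 or to a prime $\gg\log_2x$, such that
$$\sum_{\substack{l\le x^{1/2-\delta}\\(l,p_*)=1}}\max_{(a,l)=1}\Big|\#\{p\in[x,2x):p\equiv a\bmod l\}-\frac{\pi(2x)-\pi(x)}{\varphi(l)}\Big|\ll xe^{-c\sqrt{\log x}}.\tag{14}$$

Below, $r$ and $r_i$ are squarefree and coprime to $Wp_*$. Uniformly for $0\le s\le1$, we have the standard estimate $\sum_{r\le x^s}1/\varphi(r)=(1+o(1))s\mathcal L+O(\log w)$. Put $A=Z(\log Z)^{3/2}$ and $g(r)=(1+A\log r/\log x)^{-1}1_{r\le x^\delta}$. Partial summation gives
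$$G_1=\sum_r\frac{g(r)}{\varphi(r)}\sim\frac{\mathcal L\log A}A,\qquad G_2=\sum_r\frac{g(r)^2}{\varphi(r)}\sim\frac{\mathcal L}A,\qquad\sum_r\frac{g(r)^2\log r}{\varphi(r)\log x}\sim\frac{\mathcal L\log A}{A^2}.\tag{15}$$
Put $\pi_1=G_1^2/(\mathcal LG_2)\sim(\log Z)^{1/2}/Z$.

*The tuple.* Form $300R$ consecutive bins of indices, the $i$-th of size $\lceil\mu_i/\pi_1\rceil$. Their total size $Z_0$ is at most $Z$. Color the bins $1,2,3,4,5,1,2,\dots$, and let $a(j)$ be the color of the index $j$. By Dirichlet's approximation theorem there is a positive multiple $d\le Z^4Z!$ of $Z!$ with $|e^{-i\tau d}-1|\le2\pi Z^{-4}$. Set $h_j=u_{a(j)}+jd$. These numbers increase, are less than $w^{1/3}$, and satisfy
$$|e^{-i\tau h_j}-e^{-i\tau u_{a(j)}}|\le2\pi Z^{-3}\le1/(RZ).\tag{16}$$
They miss a residue class modulo each prime, since the $u_a$ do.

Assign to each other integer $h\in[h_1,h_{Z_0}]$ its own prime in $(w^{1/3},w]$. Choose $b\bmod W$ so that this prime divides $b+h$, and so that every $b+h_j$ is coprime to $W$. From now on $n\in[x,2x)$ and $n\equiv b\pmod W$. The primes among the $n+h_j$ are then consecutive primes.

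*A mean value formula.* Let $c_r(m)=\prod_{p\mid r}(1-p1_{p\mid m})/(p-1)$. This equals $1/\varphi(r)$ if $m$ is a prime larger than $r$. Let $y$ be a real function of $e\le Z_0$ variables $r_j$, attached to distinct shifts $h_j$ and supported on $\prod r_j\le x^{1/4-\delta}$. Put $Y(n)=\sum_{\mathbf r}y(\mathbf r)\prod_jc_{r_j}(n+h_j)$. We claim that
$$\sum_nY(n)^2=\frac xW\Big(\sum_{\mathbf r}\frac{y(\mathbf r)^2}{\prod\varphi(r_j)}+O\Big(\frac{\|y\|_\infty^2C^Z\mathcal L^e}w\Big)\Big).\tag{17}$$
If the sum is restricted to prime $n+h$, for one further shift $h$ of the tuple, the same formula holds with $x/W$ replaced by $(1+o(1))x/(W\mathcal L)$.

To see this, expand $Y$ into divisibility conditions. The coefficients are at most $\|y\|_\infty(C\log x)^{2Z}$. The moduli $l$ that occur in $Y^2$ are at most $Wx^{1/2-2\delta}$, and each occurs at most $\prod_{p\mid l}3Z$ times. By Cauchy–Schwarz and (14), or trivially in the unrestricted case, the remainders total at most $\|y\|_\infty^2x(\log x)^{CZ^2}e^{-c\sqrt{\log x}/2}$. This is negligible.

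In the main term the residues $n\bmod p$ are independent and uniform, with the class $-h$ omitted in the restricted case. The term with indices $\mathbf r,\mathbf r'$ factors over primes $p>w$. The events $p\mid n+h_j$ are disjoint, so the factor at $p$ is:

- $1$, if $p$ divides no entry of $\mathbf r,\mathbf r'$;
- $(p-1)^{-1}+O(p^{-2})$, if $p$ divides exactly $r_j$ and $r_j'$, for one $j$;
- $O(Z/p^2)$ in each of the fewer than $4^Z$ other cases.

The main term therefore differs from the diagonal sum in (17) by at most
$$\|y\|_\infty^2\prod_{w<p\le x}\Big(1+\frac1{p-1}\Big)^e\Big(\prod_{p>w}\Big(1+\frac{C^Z}{p^2}\Big)-1\Big).$$
Mertens' theorem proves the claim.

*The weights.* Take $y(\mathbf r)=\prod_{j\le Z_0}g(r_j)$ for $\prod r_j\le x^{3\delta}$, and $y=0$ otherwise. Give $n$ probability proportional to $Y(n)^2$. In each use of (17) below, the relative error is at most $(CA)^{CZ}/w=o(1)$.

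By (15) and Markov's inequality, the terms with $\prod r_j>x^{2\delta}$ carry a fraction $O(Z\log A/A)=o(1)$ of $\sum\prod g(r_j)^2/\varphi(r_j)$. Hence the total weight is asymptotic to $(x/W)G_2^{Z_0}$.

If $n+h_j$ is prime, we can sum out $r_j$. This gives the factor $G_1$ when the other variables have product at most $x^{2\delta}$, and at most $G_1$ otherwise. Thus $n+h_j$ is prime with probability $(1+o(1))\pi_1$.

If $n+h_i$ and $n+h_j$ are both prime, sum out $r_i$ and $r_j$. Then multiply by
$$G_0^{-1}\sum_{r\le x^{1/4-4\delta}}c_r(n+h_j)=1,\qquad\text{where}\quad G_0=\sum_{r\le x^{1/4-4\delta}}\frac1{\varphi(r)}.$$
Drop the condition that $n+h_j$ is prime and apply (17). The probability that both are prime is at most $(1+o(1))\pi_1^2\mathcal L/G_0\le4.07\pi_1^2$.

*The staircase.* The number $N_i$ of primes in bin $i$ has mean $(1+o(1))\mu_i$ and second moment at most $4.1\mu_i^2$. Call the bin heavy if $N_i\ge\mu_i/100$. By the Paley–Zygmund inequality this has probability at least $0.23$.

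Divide the bins into $60R$ consecutive groups of five. A group contains on average at least $1.15$ heavy bins, so it contains two with probability at least $1/30$. Hence, with probability at least $1/60$, at least $R$ groups contain two heavy bins. By Markov's inequality, $N_i\le\mu_i^2$ for all $i$ with probability $1-o(1)$.

Suppose both events occur, and consider the first heavy bin $i$ of such a group. It contains $\ell=N_i$ primes of one color, and the next prime has a different color. It is preceded by $L\le\sum_{i'<i}\mu_{i'}^2$ primes, so $(L+2)^R\le\mu_i/100\le\ell$. By (16) and Lemma 1, the primes among the $n+h_j$ form a $(\log R)^{-c}$-barrier, and $(\log R)^{-c}\le1/\log_9x$.

Finally, $Y(n)^2\le x^{6\delta+o(1)}$, and the total weight is at least $x^{1-o(1)}$. So there are at least $x^{1-7\delta}$ such $n$. They are at least $W>h_{Z_0}$ apart, so their barriers are disjoint. ∎

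Next we combine barriers, using fractional moments in the manner of Aizenman and Molchanov [15], but averaging only over $\omega$. A *solution* is a polynomially bounded sequence with $\psi=e^{i\omega}KD\psi$. Put $\|\psi\|_m=\sup_ne^{-2|n-m|}|\psi_n|$. We call the site $m$ a *$(B,\Lambda)$-hole* for $(\omega,D)$ if every solution satisfies
$$\|\psi\|_m\le\Lambda^{10}e^{-B}\sup_ne^{-|n-m|/\Lambda}|\psi_n|.\tag{18}$$

**Lemma 3.** *Let $B$ be large. Suppose that an interval $I$ of at most $\Lambda$ sites contains $10B^2$ disjoint $\varepsilon$-barriers on $\Omega$. Then there is a site $m\in I$ with the following property. For all $\omega\in\Omega$ outside a set of measure $C(\varepsilon+1/B)^c$, the site $m$ is a $(B,\Lambda)$-hole for $(\omega,D')$, for every diagonal unitary $D'$ with $\|(D'-D)P_I\|\le\Lambda^{-20}$.*

*Proof.* Choose $I_0=[m-B,m+B]$ and $B$ barriers on each side of it, with at least $B$ sites between any two of these intervals. Shrink $I=[\alpha,\beta]$ to their hull. We treat the right side; the left is symmetric.

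Let the right barriers be $J_j=[a_j,b_j]$, and let $b_0=m+B$. At $\eta=0$ put $G_j=S_{[\alpha,b_j]}$ and
$$g_j=1+\sum_{n<a_j,\ n'>b_{j-1}}e^{-(a_j-n)-(n'-b_{j-1})}|G_j(n,n')|,\qquad y_j=2(\theta_{J_j}+1/B)g_j .$$
By (2), (5) and Cauchy–Schwarz, $\mathbb E\,1_\Omega y_j^{1/4}\le C(\varepsilon+1/B)^c$. For an interval $I'\subset I$ we have $\|S_{I'}\|\le2+\sum_{n,n'\in I'}|S_{I'}(n,n')|$, so $\mathbb E\|S_{I'}\|^{1/2}\le C\Lambda^2$. Outside a set of the stated measure, therefore,
$$\sum_jy_j^{1/4}\le B/e,\qquad\|G_j\|,\ \|S_{J_j}\|\le\Lambda^8 .$$
The inequality of the means gives $\prod_jy_j\le e^{-4B}$. Since $\log s\le s/e$, every partial product of the $y_j$ is at most $e^B$.

Now replace $D$ by $D'$, keeping the numbers $y_j$. By (1), the norms above at most double, and $g_j$ and $\theta_{J_j}$ change by $O(\Lambda^{-4})$. For $\theta_{J_j}$ we use here $\|P_JS_J\delta_n\|\le C(1+\|S_J\|)e^{-3\operatorname{dist}(n,J)}$. So $\theta_{J_j}g_j\le y_j$ holds for $D'$.

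Fix $l\in I_0$. Put $v_j=G_j\delta_l$ and $N_j=\sup_{n>b_j}e^{n-b_j}|v_j(n)|$. By (1),
$$v_j=S_{J_j}\big(\delta_l+D'P_{[\alpha,a_j)}v_j\big),\qquad v_j=v_{j-1}+G_jD'P_{(b_{j-1},b_j]}v_{j-1}.$$
Substituting the second identity in the first gives
$$N_j\le y_j\big(N_{j-1}+C\Lambda^8e^{-3B}\big),\qquad N_0\le C\Lambda^8.$$
Hence $N_B\le C\Lambda^8e^{-B}$. Together with the left side, this says that $|S_I(l,n)|\le C\Lambda^8e^{-B-\operatorname{dist}(n,I)}$ for $n\notin I$.

A solution satisfies $\psi=S_ID'P_{I^c}\psi$. This proves the bound in (18) for the sites of $I_0$. For $|n-m|>B$ the bound is trivial. ∎

We need two more observations. For $\Gamma=[m,m']$, let $F_\Gamma=e^{-iP_\Gamma VP_\Gamma}D$, a unitary on $\ell^2(\Gamma)$. In the power series of $P_\Gamma K-e^{-iP_\Gamma VP_\Gamma}P_\Gamma$, only paths through $m$ or $m'$ survive. Its entries are therefore $O(e^{-3d(n)-3d(n')})$, where $d$ is the distance to $\{m,m'\}$. So for every solution,
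$$\operatorname{dist}(e^{-i\omega},\operatorname{spec}F_\Gamma)\,\max_\Gamma|\psi|\le\|(1-e^{i\omega}F_\Gamma)P_\Gamma\psi\|\le C(\|\psi\|_m+\|\psi\|_{m'}).\tag{19}$$

The other observation is Schnol's theorem: for spectrally almost every $\omega$ there is a nonzero solution with $|\psi_n|\le1+|n|$. One takes a multiple of a nonzero column of $d\mu_{nn'}/d\mu$, where $\mu_{nn'}$ are the spectral measures of $F$ and $\mu=\sum(1+|n|)^{-2}\mu_{nn}$.

We first treat typical periods. The last part of the argument follows the two-box scheme of von Dreifus and Klein [16], and sums over eigenfunctions as in Germinet and Klein [17]. Transversality of eigenvalue curves is also used to remove double resonances in [4].

*Proof of Theorem 1.* Fix five distinct primes $u_a>5$. It suffices to treat a compact interval $\mathcal T$ of periods on which the $e^{-i\tau u_a}$ are distinct. Fix a small $\delta$, let $x$ run over powers of 2, and put
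$$X=x^{4\delta},\qquad\Lambda=2X,\qquad B=\lfloor X^{1/5}\rfloor,\qquad\rho=\tfrac12\Lambda^{-20},\qquad U=\lfloor xX^{-320}\rfloor .$$

*Holes at every quasi-energy.* Fix $\tau_0\in\mathcal T$, and take the barriers of Lemma 2 at $\tau_0$. Cut $[x,3x]$ into cells $[y,y+X)$, and assign each barrier to the cell of its first prime. Cells with fewer than $X^{1/2}$ barriers hold at most $3x^{1-2\delta}$ of them. So at least $x/X^2$ cells have $X^{1/2}$ or more.

For each such cell, apply Lemma 3 to the sites with $p_n\in[y,y+2X)$. It gives a site $m_y$ and at least one good quasi-energy $\omega_y$. Let $\tau\in[\tau_0,\tau_0+\rho/\Lambda]$. On these sites, $D(\tau)$ is within $\rho$ of $e^{-i(\tau-\tau_0)y}D(\tau_0)$. Take $D'=e^{i(\omega-\omega_y)}D(\tau)$ in Lemma 3. Then $m_y$ is a hole for $(\omega,D(\tau))$ whenever $\omega$ is within $\rho$ of
$$\vartheta_y=\omega_y+(\tau-\tau_0)y\pmod{2\pi}.$$

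Thin the cells so that they are $X^{200}$ apart. Arrange them in at least $xX^{-313}$ groups of $G=\lfloor X^{110}\rfloor$ cells. A group *fails* if its points $\vartheta_y$ are not $\rho$-dense in the circle. By the Erdős–Turán inequality, failure implies $|\sum_ye^{is\vartheta_y}|\ge\rho^2G$ for some $1\le s\le C/\rho$. The mean square of this sum over our interval of $\tau$ is at most
$$G+CG^2\Lambda/(\rho X^{200})\le2G .$$
So a group fails for a fraction at most $C\rho^{-5}/G\le1/X$ of these $\tau$. Except for a fraction $2/X$, at least half of the groups do not fail.

Cover $\mathcal T$ by such intervals. Repeat the construction with $[10x,30x]$ and $[100x,300x]$, keeping the same $X$, and apply the Borel–Cantelli lemma. We conclude that for almost every $\tau$, all large $x$ and every $\omega$, each of the three ranges of levels
$$[x,4x],\qquad[10x,40x],\qquad[100x,400x]$$
contains $U$ holes, at least $\Lambda$ sites apart. By the symmetry $n\mapsto-n$, their mirror images are holes too.

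*No double resonance.* Let $\Gamma$ be an interval with levels at most $4x$, and $\Gamma'$ an interval with levels in $[10x,400x]$. The eigenvalues $e^{-i\phi(\tau)}$ of $F_\Gamma$ can be chosen analytic in $\tau$, and $d\phi/d\tau$ is the expectation of $H_0$ in an eigenvector. The same holds for $\Gamma'$. So the difference of two eigenphases, one from each interval, has derivative between $x$ and $500x$.

The two eigenvalues are therefore within $x^{-7}$ only on a set of $\tau\in\mathcal T$ of measure $O(x^{-7})$. There are $O(x^6)$ choices of intervals and eigenvalues. Hence, for almost every $\tau$ and all large $x$, all such pairs of spectra are $x^{-7}$ apart.

*Decay.* Let $\psi$ be a solution at any $\omega$, with $|\psi_n|\le1+|n|$. The inner family of holes consists of those in the first range and their mirror images. The outer family consists of those in the other two ranges with $n>0$. In at least one family $m_1<\dots<m_{2U}$, every interval $\Gamma=[m_i,m_{i+1}]$ satisfies $\operatorname{dist}(e^{-i\omega},\operatorname{spec}F_\Gamma)\ge x^{-7}/2$.

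For that family, let $\varrho(n)$ be the number of holes separating $n$ from $[m_U,m_{U+1}]$, plus $\operatorname{dist}(n,[m_1,m_{2U}])/\Lambda$. Then $|\varrho(n)-\varrho(n')|\le1+|n-n'|/\Lambda$. Put $\Psi=\sup_ne^{-\varrho(n)}|\psi_n|$. By (18) and (19),
$$e^{-\varrho(n)}|\psi_n|\le x^Ce^{-B}\Psi\le\Psi/2\qquad(m_1\le n\le m_{2U}).$$
The supremum is thus attained outside $[m_1,m_{2U}]$, and $\Psi\le Cxe^{-U}$. So $|\psi|\le Cxe^{-U}$ on $[m_U,m_{U+1}]$.

For the inner family this central interval contains any fixed site $m$, once $x$ is large. For the outer family it contains all $n>0$ with $40x\le p_n\le100x$. Given $\gamma<1$, choose $\delta$ with $1-1280\delta>\gamma$. Using the mirror symmetry for $n<0$, we obtain
$$|\psi_m\psi_n|\le e^{-|n|^\gamma}\qquad\text{for }|n|\ge n_0(\tau,\gamma,m),\tag{20}$$
uniformly in $\omega$ and $\psi$. A sequence of values of $\delta$ covers all $\gamma<1$.

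Taking $m$ with $\psi_m\ne0$ shows that $\psi$ is an eigenfunction with the stated decay. By Schnol's theorem the spectrum is pure point. For an orthonormal eigenbasis $\psi^{(j)}$, put $w_j^2=\sum_n(1+|n|)^{-2}|\psi^{(j)}_n|^2$. Then (20) applies to $\psi^{(j)}/w_j$, and $\sum_jw_j^2=\sum_n(1+|n|)^{-2}<\infty$. Therefore
$$|\langle n|F^t|m\rangle|\le\sum_j|\psi^{(j)}_n\psi^{(j)}_m|\le Ce^{-|n|^\gamma}.\qquad∎$$

We now fix the period, which may be a rational multiple of $2\pi$. The averaging over $E_0$ is that of Simon and Wolff [18], in the unitary form used by Combescure [19]. Kirsch, Molchanov and Pastur [20] combined such averaging with sparse barriers.

*Proof of Theorem 2.* Suppose that a set $\Omega$ has the following property.

(∗) For all large $x$, there are $x^{3/4}$ disjoint $(1/\log_9x)$-barriers on $\Omega$, in $n>0$, with levels in $[\sqrt x,3x]$.

Take $x_1$ large, $x_{j+1}=\exp(x_j^{1/8})$, $B_j=\lfloor x_j^{1/4}\rfloor$ and $\Lambda_j=3x_j$. Eventually $\log_9x_j\ge2^j$, so the exceptional measures in Lemma 3 are summable. Let $m_j$ be the sites given by that lemma, and let $\Gamma_j=[m_j,m_{j+1}]$. By the Borel–Cantelli lemma, for almost every $\omega\in\Omega$ and all large $j$, the site $m_j$ is a hole and
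$$\operatorname{dist}(e^{-i\omega},\operatorname{spec}F_{\Gamma_j})\ge x_{j+1}^{-2}.$$
The null set excluded here does not depend on $E_0$.

For these $\omega$, (18) and (19) show that any solution with $|\psi_n|\le1+|n|$ satisfies
$$\max_{\Gamma_j}|\psi|\le x_{j+1}^Ce^{-B_j},\qquad\text{where}\quad B_j\ge(\log x_{j+1})^2-1.$$
The same holds for $\psi_{-n}$. So $\psi$ decays faster than any power.

Assume that countably many sets with property (∗) cover almost every $\omega$. Then there is a null set $\mathcal N$, independent of $E_0$, outside which all these solutions decay in this way. By Schnol's theorem, the continuous part of every spectral measure is carried by $\mathcal N$. So there is no absolutely continuous spectrum.

For $t\ge1$, $\langle0|F^t|0\rangle$ is a polynomial in $e^{-i\tau E_0}$ without constant term. Hence the spectral measure of $|0\rangle$, averaged over a period of $E_0$, is Lebesgue measure. For almost every $E_0$ it therefore gives no mass to $\mathcal N$, and $|0\rangle$ is a superposition of the decaying eigenfunctions. Approximating $|0\rangle$ by a finite sum of them gives the limit in the theorem.

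It remains to verify (∗) in the three cases.

In case (i) there are five primes $u_a>5$ with distinct $e^{-i\tau u_a}$. For irrational $\tau/2\pi$ any five will do, and for $\varphi(q)\ge5$ we use Dirichlet's theorem. Lemma 2 gives (∗) on the whole circle.

In case (ii) we use Maynard's quantitative form of Shiu's theorem [14, Theorem 3.3]. For fixed $q$ and $(a,q)=1$, uniformly in $r\le c\log_2x$, it gives $\gg\pi(x)(2q)^{-\exp(Cr)}$ primes $p_n\le x$ with
$$p_n\equiv\dots\equiv p_{n+r}\equiv a\pmod q,\qquad p_{n+r}-p_n\le\log x.$$
Take $r=\lfloor\log_4x\rfloor$, and let $J$ be such a string. Let $\Omega$ be a closed arc on which $e^{-i\omega}\notin\operatorname{spec}(e^{-i\tau a}K)$. Rotate $\omega$ so that $D=1$ on $J$. On $\Omega$, the matrix $S_1$ at $\eta=0$ has an analytic symbol, so its entries decay exponentially.

For $n'$ to the left of $J$, the vector $u=S_J\delta_{n'}$ equals $S_1(\delta_{n'}-P_{J^c}u)$, and $\|P_{J^c}u\|=1$. Hence $|u_l|\le Ce^{-c\operatorname{dist}(l,J^c)}$. Put $v=\delta_{n'}+P_Ju$, so that $u=zKv$, and let $P$ project to the right of the midpoint of $J$. The mass of $u$ to the right of $J$ is
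$$\|Pu\|^2-\|Pv\|^2=\langle v,(K^*PK-P)v\rangle\le Ce^{-cr},$$
because the entries of $K^*PK-P$ decay exponentially away from the midpoint. So $\Omega$ has property (∗).

The spectrum of $e^{-i\tau a}K$ is the arc of half-width $k$ about $e^{-i\tau a}$. For each exceptional $q\ge3$, two primitive $q$-th roots of unity are at angular distance at least $2\pi/3$. For $k\le\pi/3$ the two corresponding arcs meet in a finite set. Thus countably many $\Omega$ cover almost every $\omega$.

In case (iii), choose primes $u_1,u_2>5$ with $e^{-i\tau u_1}\ne e^{-i\tau u_2}$. Form the tuple and the class $b\bmod W$ as in Lemma 2, with bins of size $\lceil\mu_i\rceil$ colored alternately. By (H), all $n+h_j$ are prime for at least $x^{4/5}$ values of $n$. Each of these gives a staircase, and Lemma 1 gives (∗) on the whole circle. ∎

To summarize, the QKPR of [1] is dynamically localized at every kick strength for almost every period. At each nonexceptional period, rational or irrational, no kick strength produces absolutely continuous spectrum, and $|0\rangle$ is localized for almost every $E_0$. Theorem 2 applies unconditionally to three of the four pairs $(k,\tau)$ studied in [1]: the golden mean with $k=1$ and $k=5$, and $\tau=2\pi/3$ with $k=1$.

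Two questions remain open. The fourth pair, $\tau=2\pi/3$ with $k=5$, is covered only under (H), because the constant 4 in the sieve forces five colors. Also, at a prescribed $\tau$ and the single value $E_0=0$, our argument does not exclude singular continuous spectrum.

---

[1] T. Ma, *Localization and delocalization in the quantum kicked prime number rotator*, arXiv:0709.2735.

[2] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[3] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[4] Y. Shi and L. Wen, *All coupling Anderson localization in the quantum kicked rotor model*, arXiv:2611.18320.

[5] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).

[6] D. B. Pearson, Commun. Math. Phys. **60**, 13 (1978).

[7] C. Remling, Ann. of Math. **174**, 125 (2011).

[8] D. K. L. Shiu, J. London Math. Soc. **61**, 359 (2000).

[9] J. Maynard, Ann. of Math. **181**, 383 (2015).

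[10] W. D. Banks, T. Freiberg and J. Maynard, Proc. London Math. Soc. **113**, 515 (2016).

[11] T. Tao and T. Ziegler, *Infinite partial sumsets in the primes*, arXiv:2301.10303.

[12] W. D. Banks, T. Freiberg and C. L. Turnage-Butterbaugh, Acta Arith. **167**, 261 (2015).

[13] C. F. Lau, *Residue class patterns of consecutive primes*, arXiv:2409.12819.

[14] J. Maynard, *Dense clusters of primes in subsets*, Compos. Math. **152**, 1517 (2016), arXiv:1405.2593.

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[17] F. Germinet and A. Klein, J. Stat. Phys. **122**, 73 (2006).

[18] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[19] M. Combescure, J. Stat. Phys. **59**, 679 (1990).

[20] W. Kirsch, S. A. Molchanov and L. A. Pastur, Funct. Anal. Appl. **24**, 176 (1990).
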